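\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Co}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}}
\newcommand{\eop}{\hfill$\Box$\par\medskip}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lm}[Th]{Lemma}
\newtheorem{Prp}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}

\title{AN ELEMENTARY PROOF OF BRUDNYI'S THEOREM ON HOLOMORPHIC
FUNCTIONS ON ABELIAN COVERINGS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M_G$ be a free abelian covering of a compact K\"ahler manifold $M$.
We show that for every nonnegative weight with small Levi form the
Albanese map identifies the weighted $L_2$ holomorphic functions on $M_G$
with those on the corresponding covering of the Albanese torus. For
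projective $M$ and Lipschitz weights this is a theorem of Brudnyi, who
conjectured the K\"ahler case. The proof solves no
$\overline\partial$-equation and uses no projective geometry. It rests on
Green's formula, the Schwarz lemma and the maximum principle.
\end{abstract}

%=====================================================
\section{Introduction.}

{\bf 1.1.} Holomorphic functions of polynomial growth on abelian coverings
were described by Brudnyi \cite{Br1} for a compact K\"ahler base, and by
Kuchment and Pinchover \cite{KP} for any compact complex base. For a
projective base Brudnyi \cite{Br2} went much further: even functions
growing like $e^{\epsilon r^2}$, where $r$ is the distance from a point and
$\epsilon$ is small, come from a covering of the Albanese torus. His proof,
the only one we know of, is built on L\'arusson's $L_2$ vanishing and
extension theorems \cite{La1}. It reduces the problem to a curve by the
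theorems of Bertini and Lefschetz, and then extends the function step by
step through the symmetric products of the curve until the Jacobian is
reached. We give a short direct proof. Its only global analytic input,
beyond the existence of the Albanese map, is the solvability of the Poisson
equation on a compact manifold.

Let $M$ be a compact connected K\"ahler manifold and
$A:M\to\Co^n/\Lambda$ the Albanese map obtained by integrating a basis
$\omega_1,\dots,\omega_n$ of holomorphic 1-forms. We leave aside the trivial
case $n=0$. The lattice $\Lambda$ is $H_1(M,\mathbb{Z})$ modulo torsion, so
every free abelian quotient of $\pi_1(M)$ has the form $G=\Lambda/H$. The
covering $M_G\to M$ with group $G$ is the pullback by $A$ of
$T_G:=\Co^n/H$, and $A$ lifts to a proper holomorphic map $A_G:M_G\to T_G$.

Given a smooth real function $\phi$ on $T_G$, put
$\tilde\phi=\phi\circ A_G$. Let $\cH_\phi(T_G)$ and $\cH_{\tilde\phi}(M_G)$
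be the Hilbert spaces of holomorphic functions for which
$$
\|F\|_\phi^2=\int_{T_G}|F|^2e^{-\phi}\,dz,\qquad
\|f\|_{\tilde\phi}^2=\int_{M_G}|f|^2e^{-\tilde\phi}\,dV,
$$
respectively, are finite. Here $dz$ is Lebesgue measure and $dV$ is the
lifted K\"ahler volume form. We write
$\phi_{j\bar k}=\partial^2\phi/\partial z_j\partial\bar z_k$ and measure the
Levi form by $|\cL(\phi)|=\sup_{j,k,z}|\phi_{j\bar k}(z)|$.

\begin{Th}\label{main}
There are constants $C,c>0$, independent of $G$, with the following
property. If $\phi\geq0$ and $|\cL(\phi)|<C$, then $A_G^*$ is an isomorphism
of $\cH_\phi(T_G)$ onto $\cH_{\tilde\phi}(M_G)$, and
\begin{equation}\label{equiv}
c^{-1}\|F\|_\phi\leq\|A_G^*F\|_{\tilde\phi}\leq c\,\|F\|_\phi .
\end{equation}
\end{Th}

For projective $M$ and Lipschitz $\phi$ this is \cite[Theorem 1.1]{Br2}.
Weights of faster growth are treated in \cite[Theorem 1.2]{Br2}, under a
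weaker regularity condition and with a loss in the weight. Since we impose
no such condition, that theorem also follows.

\begin{Cor}\label{loss}
Let $\phi\geq0$, $|\cL(\phi)|<C'<C$ and $\tilde\epsilon=C/C'-1$. Each
$f\in\cH_{\tilde\phi}(M_G)$ equals $A_G^*F$ for exactly one
$F\in\bigcap_{0<\epsilon<\tilde\epsilon}\cH_{(1+\epsilon)\phi}(T_G)$, and
$\|F\|_{(1+\epsilon)\phi}\leq c\|f\|_{\tilde\phi}$.
\end{Cor}

\noindent{\bf Example.} Take $G=\Lambda$ and $\phi=\sigma|z|^2$ with
$0<\sigma<C$. Then $\cH_{\tilde\phi}(M_G)$ is identified with the
Bargmann--Fock space on $\Co^n$ with the same parameter $\sigma$.

\head{1.2.} As in \cite{Br2}, a Liouville theorem follows. Let $r$ be the
distance from a fixed point of $M_G$ in the lifted metric.

\begin{Th}\label{liou}
If $H$ spans $\Co^n$ over $\Co$, there is $\sigma=\sigma(M,H)>0$ such that
every holomorphic function $f=O(e^{\sigma r})$ on $M_G$ is constant.
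\end{Th}

Thus Theorems 1.1--1.3 of \cite{Br2} hold for all compact K\"ahler
manifolds, as conjectured in \cite[Remark 1.4]{Br2}.

\head{1.3.} The proof of Theorem \ref{main} has two parts. The estimate
(\ref{equiv}) comes from the Schwarz lemma. For surjectivity it suffices to
treat a single Gaussian weight. A function orthogonal to all pullbacks then
has a vanishing Gaussian mean about every point. Near a point where its
weighted modulus is almost maximal, however, it is almost constant after a
normalization. Green's formula shows that these two facts are incompatible.

The separate devices are familiar. L\'arusson \cite{La2} pointed out the
relation between theorems of this type and sampling. Section 2.2 adapts
standard arguments from sampling in Fock spaces, in particular the
replacement of a weight by a harmonic function on a disc \cite{BO,Li,OSV}.
Taking limits of weighted translates goes back to Beurling; see \cite{S}.
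The functions $\chi_{jk}$ below are the correctors of periodic
homogenization \cite{BLP}, a theory applied to Liouville theorems by
Avellaneda and Lin \cite{AL}. Lemma \ref{mean} is modelled on the fact that
the heat kernel of an abelian covering is asymptotically a Gaussian in the
Albanese map \cite{Lo,KS}. No result of these works is used in the proofs.

%=====================================================
\section{Preliminaries.}

{\bf 2.1. The maximal covering.} Write $X$ and $a:X\to\Co^n$ for $M_G$ and
$A_G$ in the case $G=\Lambda$. Then $X$ is connected, $a$ is proper,
$da_j=\omega_j$, and $a(\lambda x)=a(x)+\lambda$ for $\lambda\in\Lambda$. In
general $M_G=X/H$, and we identify functions on $M_G$ and $T_G$ with
$H$-invariant functions on $X$ and $\Co^n$. The letter $c$ denotes positive
constants depending only on $M$, its metric and $A$.

Let $\Delta=\sum g^{p\bar q}\partial_p\partial_{\bar q}$ be the complex
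Laplacian on $M$ or $X$. It annihilates holomorphic functions. Since the
metric is K\"ahler, it is a constant multiple of the Laplace--Beltrami
operator. For smooth $v$ on $\Co^n$ the chain rule gives
\begin{equation}\label{chain}
\Delta(v\circ a)=\sum_{j,k}b_{jk}\,v_{j\bar k}\circ a,\qquad
b_{jk}:=\langle\omega_j,\omega_k\rangle\in C^\infty(M).
\end{equation}
A change of the basis $\omega_1,\dots,\omega_n$ is a linear change of
coordinates in $\Co^n$ and affects only the constants in Theorem \ref{main}.
So we choose the basis in such a way that the mean value of $b_{jk}$ over
$M$ is $\delta_{jk}$. Then there are $\chi_{jk}\in C^\infty(M)$ with
\begin{equation}\label{corr}
\Delta\chi_{jk}=b_{jk}-\delta_{jk}.
\end{equation}

Let $d$ be the diameter of a fundamental parallelepiped of $\Lambda$. Every
point of $\Co^n$ lies within distance $d$ of $a(X)$. For $0<t\leq1$ and
$w\in\Co^n$,
\begin{equation}\label{vol}
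c^{-1}\leq t^{2n}\sum_{\lambda\in\Lambda}e^{-t^2|w+\lambda|^2}\leq c,\qquad
c^{-1}\leq t^{2n}\int_Xe^{-t^2|a-w|^2}dV\leq c .
\end{equation}
To get the first estimate, compare each term with an integral over a
lattice cell, using $\frac12|z|^2-d^2\leq|z'|^2\leq2|z|^2+2d^2$ for
$|z-z'|\leq d$. The second follows by integrating the first over a
fundamental domain of $\Lambda$ in $X$.

\head{2.2. Comparison of norms.} For a smooth real function $\psi$ on
$\Co^n$, let $\ell(\psi)$ be the supremum of the operator norm of the matrix
$(\psi_{j\bar k})$. Thus $\ell(\psi)\leq n|\cL(\psi)|$, and
$\ell(\psi)\leq\eta$ means that both functions $\eta|z|^2\pm\psi$ are
plurisubharmonic.

\begin{Lm}\label{sub}
If $\ell(\psi)\leq1$, then for $f$ holomorphic on $X$ and $F$ entire,
$$
\sup_X|f|^2e^{-\psi\circ a}\leq c\int_X|f|^2e^{-\psi\circ a}\,dV,\qquad
\sup_{\Co^n}|F|^2e^{-\psi}\leq c\int_{\Co^n}|F|^2e^{-\psi}\,dz .
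$$
\end{Lm}
{\bf Proof.} Since $M$ is compact, each $x\in X$ is the centre of a
coordinate ball on which $|a-a(x)|\leq c$ and the normalized Lebesgue
measure is at most $c\,dV$. Apply the sub-mean value inequality on this ball
to $|f|^2\exp(|a-a(x)|^2-\psi\circ a)$, which is the exponential of a
plurisubharmonic function. On $\Co^n$ do the same with unit balls.\eop

From now on we fix $R=12d$ and $\kappa=\frac12\min(1,R^{-2})$.

\begin{Lm}\label{samp}
Let $\ell(\psi)\leq2\kappa$, and let $F$ be an entire function such that
$\rho=|F|e^{-\psi/2}$ is bounded. Then
$\sup_{\Co^n}\rho\leq6\sup_{a(X)}\rho$.
\end{Lm}
{\bf Proof.} Given $w\in\Co^n$, choose $w'\in a(X)$ with $|w-w'|\leq d$. In a
complex line through $w$ and $w'$ let $D$ be the disc with centre $w$ and
radius $R$. Let $h$ be a holomorphic function on $D$ whose real part is the
harmonic extension of $\psi|_{\partial D}$. The two functions
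$\pm(\psi-\operatorname{Re}h)+2\kappa(|z-w|^2-R^2)$ are subharmonic on $D$
and vanish on $\partial D$. Hence
$|\psi-\operatorname{Re}h|\leq2\kappa R^2\leq1$, and $g=Fe^{-h/2}$ satisfies
$e^{-1/2}\rho\leq|g|\leq e^{1/2}\rho$ on $D$. By the Schwarz lemma,
$|g(w)-g(w')|\leq(2d/R)\sup_D|g|$. Therefore
$$
\rho(w)\leq e\rho(w')+\frac e6\sup_{\Co^n}\rho
\leq3\sup_{a(X)}\rho+\frac12\sup_{\Co^n}\rho .
$$
Take the supremum over $w$.\eop

\begin{Prp}\label{norms}
Let $\phi$ be a smooth real function on $T_G$ with $\ell(\phi)\leq\kappa$.
Let $F$ be holomorphic on $T_G$, and suppose that $u=|F|^2e^{-\phi}$ is
$O(e^{\kappa|z|^2/2})$ on $\Co^n$. Then {\rm(\ref{equiv})} holds, infinite
values of the norms being allowed.
\end{Prp}
{\bf Proof.} Put $K(x,w)=e^{-\kappa|a(x)-w|^2}$ and
$\psi_w(z)=\phi(z)+\kappa|z-w|^2$. Then $\ell(\psi_w)\leq2\kappa\leq1$ and
$|F|^2e^{-\psi_w}$ is bounded. Lemma \ref{samp}, followed by Lemma \ref{sub}
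on $X$, gives the first of the inequalities
$$
u(w)\leq c\int_Xu(a(x))K(x,w)\,dV(x),\qquad
u(a(x))\leq c\int_{\Co^n}u(w)K(x,w)\,dw .
$$
The second is Lemma \ref{sub} on $\Co^n$ for the weight $\psi_{a(x)}$.
Integrate the first over $w\in T_G$ and the second over $x\in M_G$. For a
nonnegative function on $X\times\Co^n$ invariant under the diagonal action
of $H$ we have $\int_{T_G}\int_X=\int_{M_G}\int_{\Co^n}$, both sides being
the integral over $(X\times\Co^n)/H$. It remains to note that
$\int_{\Co^n}K\,dw\leq c$ and, by (\ref{vol}), $\int_XK\,dV\leq c$.\eop

\head{2.3. Gaussian means.} For a function $g$ on $X$ put
$$
m_t(g,w)=t^{2n}\int_Xg\,e^{-t^2|a-w|^2}dV .
$$
On $\Co^n$ the analogous mean of a holomorphic function does not depend on
$t$. On $X$ this remains true up to a small error.

\begin{Lm}\label{mean}
Let $0<s\leq1$ and $w\in\Co^n$. If $g$ is holomorphic on $X$ and
$|g|\leq e^{s^2|a-w|^2/2}$, then
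$$
|m_t(g,w)-m_s(g,w)|\leq ct\qquad(s\leq t\leq1).
$$
\end{Lm}
{\bf Proof.} Put $y=t(a-w)$, so that $|g|\leq e^{|y|^2/2}$. With
$\gamma(z)=e^{-|z|^2}$ define
$$
v=\gamma(y)-t^2\sum_{j,k}\chi_{jk}\,\gamma_{j\bar k}(y).
$$
By (\ref{chain}) and (\ref{corr}),
\begin{align*}
\Delta v&=t^2\sum_{j,k}b_{jk}\gamma_{j\bar k}(y)
-t^2\sum_{j,k}(b_{jk}-\delta_{jk})\gamma_{j\bar k}(y)+E\\
&=t^2(|y|^2-n)\gamma(y)+E,
\end{align*}
where $E$ collects the terms in which at least one derivative falls on
$\gamma_{j\bar k}(y)$. Such a derivative brings a further factor $t$, and
the coefficients are lifted from $M$. So $|E|\leq ct^3e^{-3|y|^2/4}$.

Since $\Delta g=0$, Green's formula gives $\int_Xg\,\Delta v\,dV=0$. To
justify this, apply it to the compactly supported function $\theta(a/N)v$,
where $\theta\in C_0^\infty(\Co^n)$ equals $1$ near $0$, and let
$N\to\infty$. The gradient and Laplacian of $\theta(a/N)$ are uniformly
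bounded and $|g|(|v|+|dv|+|\Delta v|)\leq ce^{-|y|^2/4}$, so dominated
convergence applies. Differentiating under the integral sign, we now get
$$
\frac{d}{dt}m_t(g,w)=2t^{2n-1}\int_Xg\,(n-|y|^2)\gamma(y)\,dV
=2t^{2n-3}\int_XgE\,dV .
$$
The modulus of the last expression is at most
$ct^{2n}\int_Xe^{-|y|^2/4}dV$, which is bounded by (\ref{vol}). Integrate
from $s$ to $t$.\eop

%=====================================================
\section{Proofs.}

{\bf 3.1.} We first treat Gaussian weights. Let $\cF_s(\Co^n)$ and
$\cF_s(X)$ be the spaces $\cH_\phi(\Co^n)$ and $\cH_{\tilde\phi}(X)$ for
$\phi=s^2|z|^2$.

\begin{Prp}\label{gauss}
For all sufficiently small $s>0$, $a^*$ maps $\cF_s(\Co^n)$ onto $\cF_s(X)$.
\end{Prp}
{\bf Proof.} Let $s^2\leq\kappa$. By Lemma \ref{sub}, Proposition
\ref{norms} (with $H=0$) applies to every $F\in\cF_s(\Co^n)$. Hence
$a^*\cF_s(\Co^n)$ is a closed subspace of $\cF_s(X)$. Suppose that some
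nonzero $f\in\cF_s(X)$ is orthogonal to it.

By Lemma \ref{sub} the function $|f|e^{-s^2|a|^2/2}$ is bounded. Normalize
its supremum to be $1$, choose a point $x$ where it exceeds $1-s$, and put
$$
w=a(x),\qquad g=f\exp\bigl(-s^2a\cdot\bar w+s^2|w|^2/2\bigr),
$$
where $z\cdot\bar w=\sum z_j\bar w_j$. Then
$|g|e^{-s^2|a-w|^2/2}=|f|e^{-s^2|a|^2/2}$. Moreover, since
$e^{s^2z\cdot\bar w}\in\cF_s(\Co^n)$,
$$
m_s(g,w)=s^{2n}e^{-s^2|w|^2/2}
\int_Xf\;\overline{e^{s^2a\cdot\bar w}}\;e^{-s^2|a|^2}dV=0 .
$$
After multiplying $g$ by a constant of modulus one, we have
\begin{equation}\label{three}
|g|\leq e^{s^2|a-a(x)|^2/2},\qquad g(x)>1-s,\qquad m_s(g,a(x))=0 .
\end{equation}
These conditions are preserved if $(g,x)$ is replaced by
$(g\circ\lambda,\lambda^{-1}x)$ for a deck transformation $\lambda$. So we
may assume that $x$ lies in a fixed compact set.

If the proposition fails, we obtain such pairs $(g_i,x_i)$ for a sequence
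$s_i\to0$. By Montel's theorem we may assume that $x_i\to x_\infty$ and that
$g_i$ converges locally uniformly to a holomorphic function $g_\infty$. By
(\ref{three}), $|g_\infty|\leq1=g_\infty(x_\infty)$. Hence
$g_\infty\equiv1$ by the maximum principle.

Fix $t\in(0,1]$. As soon as $s_i\leq t$, Lemma \ref{mean} and (\ref{three})
give $|m_t(g_i,a(x_i))|\leq ct$. The integrands here are bounded by
$e^{-t^2|a-a(x_i)|^2/2}\leq ce^{-t^2|a|^2/4}$, so in the limit
$$
t^{2n}\int_Xe^{-t^2|a-a(x_\infty)|^2}dV\leq ct .
$$
For small $t$ this contradicts the lower bound in (\ref{vol}).\eop

\head{Proof of Theorem \ref{main}.} Fix $s$ as in Proposition \ref{gauss}
with $s^2\leq\kappa/2$. Put $\eta=4^{-n-2}s^2$ and $C=\eta/n$. Let
$\phi\geq0$ and $|\cL(\phi)|<C$, so that $\ell(\phi)\leq\eta\leq\kappa$.

Fix $z\in\Co^n\setminus\{0\}$. Denote by $\phi_1$ and $\phi_2$ the averages
of $\phi$ over the balls $B(z,|z|)\subset B(0,2|z|)$. Since $\phi\geq0$, we
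have $\phi_1\leq4^n\phi_2$. Since $\eta|\cdot-z|^2+\phi$ and
$\eta|\cdot|^2-\phi$ are subharmonic, $\phi(z)\leq\phi_1+\eta|z|^2$ and
$\phi_2\leq\phi(0)+4\eta|z|^2$. Together these give
$$
\phi(z)\leq4^n\phi(0)+s^2|z|^2/2\qquad(z\in\Co^n).
$$
As $\phi$ is $H$-invariant, it follows that
$$
\sum_{\lambda\in H}e^{-s^2|z+\lambda|^2}\leq
e^{4^n\phi(0)}e^{-\phi(z)}\sum_{\lambda\in H}e^{-s^2|z+\lambda|^2/2},
$$
and by (\ref{vol}) the last sum is bounded in $z$. Therefore
$$
\cH_\phi(T_G)\subset\cF_s(\Co^n),\qquad
\cH_{\tilde\phi}(M_G)\subset\cF_s(X).
$$
By Lemma \ref{sub}, every $F\in\cF_s(\Co^n)$ satisfies
$|F|^2=O(e^{\kappa|z|^2/2})$. So Proposition \ref{norms} gives (\ref{equiv})
for every $H$-invariant $F\in\cF_s(\Co^n)$, and in particular for every
$F\in\cH_\phi(T_G)$.

Now let $f\in\cH_{\tilde\phi}(M_G)$. By Proposition \ref{gauss},
$f=F\circ a$ with $F\in\cF_s(\Co^n)$. For $\lambda\in H$ the function
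$F(z+\lambda)-F(z)$ vanishes on $a(X)$, and its square is
$O(e^{\kappa|z|^2})$. By Lemma \ref{samp} with $\psi=\kappa|z|^2$ it vanishes
identically. Thus $F$ is $H$-invariant, and (\ref{equiv}) shows that
$F\in\cH_\phi(T_G)$.\eop

\head{Proof of Corollary \ref{loss}.} The function $F\in\cH_\phi(T_G)$ given
by Theorem \ref{main} satisfies
$\|F\|_{(1+\epsilon)\phi}\leq\|F\|_\phi\leq c\|f\|_{\tilde\phi}$. For
$0<\epsilon<\tilde\epsilon$ the theorem also applies to the weight
$(1+\epsilon)\phi$, which gives uniqueness.\eop

\head{3.2. Proof of Theorem \ref{liou}.} Writing elements of $\Lambda$ in
terms of generators, we see that $r\leq c_1(1+|a|)$ on $X$ for some constant
$c_1$. Hence $f\in\cH_{\tilde\phi}(X)$ for the weight
$\phi=4c_1\sigma\sqrt{1+|z|^2}$ on $\Co^n$, whose Levi form is $O(\sigma)$.
For small $\sigma$, Theorem \ref{main} and Lemma \ref{sub} give $f=F\circ a$
with $F$ entire and $F=O(e^{2c_1\sigma|z|})$. As above, $F$ is $H$-invariant
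by Lemma \ref{samp}.

Choose a complex basis $\lambda_1,\dots,\lambda_n\in H$ of $\Co^n$, and
require also that $c_1\sigma|\lambda_j|<\pi$ for all $j$. Each entire
function $\zeta\mapsto F(z+\zeta\lambda_j)$ then has period $1$ and
exponential type less than $2\pi$, so its Fourier series reduces to the
constant term. Hence $F$ and $f$ are constant.\eop

%=====================================================
\end{document}
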